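# The Picard–Vessiot correspondence for artinian simple module algebras, by row reduction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Amano–Masuoka Galois correspondence, which unifies differential and difference Picard–Vessiot theory. The main tool is uniqueness of the reduced row echelon form. The proof also shows that, for finite products of fields, the correspondence holds over every cocommutative bialgebra of operators.

## 1. Introduction

### The theorem

Let $D$ be a cocommutative bialgebra over a field $R$, with counit $\varepsilon_D$. All other rings are commutative. A *$D$-algebra* is an $R$-algebra with a $D$-module structure such that
$$d(ab)=\sum(d_{(1)}a)(d_{(2)}b),\qquad d1=\varepsilon_D(d).$$
Tensor products carry the diagonal action. An element $c$ is *constant* if $dc=\varepsilon_D(d)c$ for all $d$; then $d(bc)=(db)c$. We write $B^D$ for the constants of $B$.

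A nonzero $D$-algebra is *simple* if it has no nontrivial $D$-stable ideal. Its constants then form a field: a constant $c\ne0$ generates a stable ideal, so it is a unit, and $c\,d(c^{-1})=\varepsilon_D(d)$. A *$D$-pseudofield* is a simple $D$-algebra that is a finite product of fields.

An inclusion $K\subset L$ of $D$-pseudofields is a *Picard–Vessiot (PV) extension* if $K^D=L^D=:k$ and there is a $D$-subalgebra $K\subset A\subset L$, with total quotient ring $L$, such that
$$A\otimes_KA=A\cdot H,\qquad\text{where } H=(A\otimes_KA)^D .$$
The dot denotes the span under multiplication on the first tensor factor. The $k$-algebra $H$ is a Hopf algebra (§3).

For $f\in L$ put $\delta f=f\otimes1-1\otimes f\in L\otimes_KL$. For an intermediate ring $M$ put
$$J_M=\ker(L\otimes_KL\to L\otimes_ML).$$
This is the ideal generated by $\delta M$.

**Theorem.** *Let $(L/K,A,H)$ be a PV extension.*

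**(a)** *The maps*
$$M\mapsto I(M)=H\cap J_M,\qquad I\mapsto M(I)=\{f\in L:\delta f\in I(L\otimes_KL)\}$$
*are mutually inverse bijections between the intermediate $D$-pseudofields of $L/K$ and the Hopf ideals of $H$.*

**(b)** *For each such $M$, the triple $(L/M,\,AM,\,H/I(M))$ is a PV extension.*

**(c)** *The group scheme $\operatorname{Spec}H$ represents the functor sending a $k$-algebra $T$ to the group of $D$-linear $K\otimes_kT$-algebra automorphisms of $A\otimes_kT$. Here $D$ acts trivially on $T$.*

There is no assumption on the characteristic, on $k$, or on finite generation.

Amano and Masuoka state this for *artinian* simple $D$-algebras. They assume that $D$ is a pointed cocommutative Hopf algebra whose irreducible component $D^1$ is of Birkhoff–Witt type. Thus $D\cong D^1\otimes R\Gamma$ as a coalgebra, where $\Gamma$ is the group of grouplikes, and $D^1$ is a tensor product of copies of the coalgebra with basis $d_0,d_1,\dots$ and $\Delta d_n=\sum d_i\otimes d_{n-i}$ (see [MY, §1]).

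Under these assumptions, artinian simple $D$-algebras are exactly $D$-pseudofields, by the following argument from [A]. Let $\mathfrak n$ be the nilradical of a simple $D$-algebra $L$. The convolution algebra $\operatorname{Hom}_R(D,L/\mathfrak n)$ is a product of formal power series rings over $L/\mathfrak n$, possibly in infinitely many variables, so it is reduced. The ring homomorphism $f\mapsto(d\mapsto df\bmod\mathfrak n)$ therefore kills $\mathfrak n$. Hence $\mathfrak n$ is $D$-stable, and so is zero. A reduced artinian ring is a finite product of fields. Thus the Theorem contains their result in full.

### Previous work

Building on Kolchin's theory, Takeuchi [T2] proved the correspondence for fields, using Sweedler's theorem on coideals [S]. Van der Put and Singer [PS] treated difference equations, where products of fields are unavoidable. The common generalization is due to Amano and Masuoka [AM, Theorem 3.9]; see also the survey [AMT].

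It is the first of the main theorems of Amano's thesis [A, Part 3], where (a), (b) and (c) are Theorem 5.4, Proposition 5.7(i) and Theorem 6.1. The thesis's results on splitting algebras, Liouville extensions and prehomogeneous vector spaces are not the subject of this paper.

The proof in [A, Part 3, §§2–5] and [AM], the simplest I know in this generality, has four stages:

1. Takeuchi's equivalence for relative Hopf modules is refined to a tensor equivalence.
2. This yields a structure theory of artinian simple algebras, their modules and their subalgebras.
3. Sweedler's theorem is extended to $D$-stable coideals of $L\otimes_KL$, using simple objects in a category of comodules over a coring.
4. These coideals are matched with the biideals of $H$, which are Hopf ideals by a theorem of Nichols.

Among later works, Maurischat's categorical approach [M] gives the correspondence for normal subgroups. Skryabin [Sk] proves a related correspondence for quotient rings of noncommutative Hopf algebras, again through corings and extensions of Sweedler's theorem.

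### What is new

We replace these four stages by row reduction. The echelon matrix of a submodule of $L^n$ is unique, so it inherits the symmetries of the submodule. Applied to $D$, this produces constants (Lemma 2). Applied to a subgroup scheme, it produces explicit invariants that cut out the subgroup (Proposition 3).

The key is to use the antipode from the outset. A Hopf ideal defines an equivalence relation, and its symmetry makes the hard direction of the correspondence independent of $D$. The proof of the Theorem then needs only linear algebra, flatness and localization.

As a by-product, $D$ needs no antipode, pointedness or smoothness once the rings are products of fields. The Theorem therefore also contains Takeuchi's correspondence for $C$-ferential fields, which, as [A] points out, does not follow from the Amano–Masuoka theorem.

Extracting invariants from a canonical basis is the classical field-of-definition argument. For rational invariants of algebraic groups, see Hubert and Kogan [HK] and the work of Müller-Quade and Beth cited there. When $L$ is a field, Proposition 3 is a case of Sweedler's theorem. The construction of the Hopf algebra, the proof of (c), and the outline of the normal subgroup argument in §5 follow [T2] and [A].

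### Elementary facts

Over a finite product of fields, every module is flat, every submodule is a direct summand, and every ideal is generated by an idempotent. In particular,
$$A\otimes_KA\subset L\otimes_KA\subset L\otimes_KL.$$

If an intermediate ring $M$ is a finite product of fields, then
$$M=\{f\in L:\delta f\in J_M\}.\tag{1}$$
Indeed, choose an $M$-linear retraction $\rho:L\to M$. Applying $\rho\otimes\mathrm{id}$ to $f\otimes_M1=1\otimes_Mf$ gives $\rho(f)=f$.

## 2. Row reduction

Let $P$ be an upper triangular $n\times n$ matrix over a ring, with diagonal part $E$. Call $P$ a *Hermite matrix* if
$$EP=P,\qquad PE=E.$$
Then $P^2=PEP=EP=P$. Hence $E$ is idempotent, and the row span of $P$ is
$$\operatorname{row}P=\{v:vP=v\}.$$
Ring homomorphisms take Hermite matrices to Hermite matrices.

**Lemma 1.** *(i) Over a finite product of fields $L$, every submodule of $L^n$ is the row span of a Hermite matrix.*

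*(ii) Over any ring, two Hermite matrices with the same row span are equal.*

*Proof.* (i) Work in each factor field. Take the reduced row echelon basis, put the vector with pivot in column $i$ into row $i$, and fill the other rows with zeros. This is the classical Hermite form.

(ii) Let the matrices be $P,P'$, with diagonal parts $E,E'$. Then $P=PP'$ and $P'=P'P$. Comparing diagonals gives $E=EE'=E'$. Therefore
$$P=PP'=PEP'=EP'=P'.\qquad\square$$

**Lemma 2.** *Let $L$ be a $D$-pseudofield with constants $k$.*

*(i) Every $D$-stable submodule $N\subset L^n$ is spanned by vectors in $k^n$.*

*(ii) For every $D$-algebra $B\supset L$, the product map $L\otimes_kB^D\to B$ is injective.*

*Proof.* (i) Write $N=\operatorname{row}P$ with $P$ Hermite. The identity $v=vP$ on $N$ shows that the idempotent $P_{ii}$ generates the ideal
$$\{v_i:\ v\in N,\ v_1=\dots=v_{i-1}=0\}.$$
This ideal is $D$-stable, so $P_{ii}\in\{0,1\}$. For $d\in D$ the rows of $dP$ lie in $N$. Hence
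$$dP=(dP)P=(dP)EP=d(PE)\,P=(dE)P=\varepsilon_D(d)P.$$

(ii) Let $b_1,\dots,b_n\in B^D$ be linearly independent over $k$. Their $L$-linear relations form a $D$-stable submodule of $L^n$ that meets $k^n$ in zero. By (i) it is zero. $\square$

For $w=\sum a_i\otimes b_i\in L\otimes_KL$ and $K$-algebra maps $x,y:L\to T$, write
$$w(x,y)=\sum x(a_i)\,y(b_i).$$
We use the same notation with $A$ in place of $L$. The next statement involves no operators.

**Proposition 3.** *Let $L$ be a finite product of fields, $K$ a subring, and $J$ an ideal of $L\otimes_KL$. Suppose that*
$$x\sim y\iff w(x,y)=0\ \text{ for all }w\in J$$
*is an equivalence relation on the $K$-algebra maps $L\to T$, for every $K$-algebra $T$. Then $M=\{f\in L:\delta f\in J\}$ is a finite product of fields, and $J=J_M$.*

*Proof.* Let $C=(L\otimes_KL)/J$, and let $s,t:L\to C$ come from the first and second factors. Then $s\sim t$, and $M$ is the subring on which $s=t$. Clearly $J_M\subset J$.

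Conversely, let $w=\sum_{i=1}^na_i\otimes b_i\in J$. Regard $a$ as a row and $b$ as a column. Let $P$ be the Hermite matrix whose row span is the kernel of
$$\varphi:L^n\to C,\qquad v\mapsto\sum s(v_i)t(b_i).$$
This map is $L$-linear when $L$ acts on $C$ through $s$. We have $a=aP$, and $\sum v_i\otimes b_i\in J$ for every row $v$ of $P$. We now use each of the three axioms once.

*Transitivity.* Form $C\otimes_LC$, with $L$ acting through $t$ on the first factor and through $s$ on the second. As maps $L\to C\otimes_LC$,
$$s\otimes1\ \sim\ t\otimes1=1\otimes s\ \sim\ 1\otimes t .$$
So $s\otimes1\sim1\otimes t$, which gives $\sum s(v_i)\otimes t(b_i)=0$ for every row $v$ of $P$. In other words, $s(v)$ lies in the kernel of
$$\mathrm{id}_C\otimes\varphi:C^n\to C\otimes_LC,\qquad c\mapsto\sum c_i\otimes t(b_i).$$
Since $t:L\to C$ is flat, this kernel is $\operatorname{row}t(P)$. Thus $\operatorname{row}s(P)\subset\operatorname{row}t(P)$.

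*Symmetry.* Since $t\sim s$, the flip of the tensor factors preserves $J$. It induces an automorphism of $C$ exchanging $s$ and $t$, so the two row spans are equal. By Lemma 1(ii), $s(P)=t(P)$. That is, **$P$ has entries in $M$**.

*Reflexivity.* From $\mathrm{id}_L\sim\mathrm{id}_L$ we get $Pb=0$. Therefore, in $L\otimes_ML$,
$$\sum_ja_j\otimes b_j=\sum_j(aP)_j\otimes b_j=\sum_ia_i\otimes(Pb)_i=0 .$$
This proves $J=J_M$.

Finally, let $m\in M$ and write $mL=eL$ with $e$ idempotent. The idempotents $s(e)$ and $t(e)$ generate the same ideal of $C$, so they are equal, and $e\in M$. The element $u=m+1-e$ of $M$ is a unit of $L$. Since $s$ and $t$ also agree on $u^{-1}$, it is a unit of $M$. Thus every $m=ue$ in $M$ is a unit times an idempotent. It follows that $e'M$ is a field for each primitive idempotent $e'$ of $M$. As $M$ has finitely many idempotents, it is the product of these fields. $\square$

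Symmetry is essential here. For $L=K\times K$ and $J=(e_1\otimes e_2)$, the relation is reflexive and transitive, but $M=K$ and $J_M=0\ne J$. This is why an approach through arbitrary coideals must bring in the action of $D$.

## 3. The Hopf algebra

Let $(L/K,A,H)$ be a PV extension. By Lemma 2(ii) with $B=L\otimes_KL$, the map $a\otimes h\mapsto(a\otimes1)h$ gives $D$-algebra isomorphisms
$$A\otimes_kH\cong A\otimes_KA,\qquad L\otimes_kH\cong L\otimes_KA.\tag{2}$$

Let $x_0,\dots,x_n$ be the maps from $A$ to the factors of $A^{\otimes_K(n+1)}$. Iterating (2) gives a $D$-algebra isomorphism
$$A\otimes_kH^{\otimes n}\cong A^{\otimes_K(n+1)},\qquad a\otimes h_1\otimes\dots\otimes h_n\mapsto x_0(a)\prod_ih_i(x_{i-1},x_i).$$
It identifies $H^{\otimes n}$ with the constants of the right side.

For $h\in H$, the elements $h(x_0,x_2)$, $h(x_0,x_0)$ and $h(x_1,x_0)$ are constants. They therefore define $k$-algebra maps $\Delta:H\to H\otimes_kH$, $\varepsilon:H\to k$ and $S:H\to H$. Specializing the $x_i$, we get
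$$h(x,z)=\sum h_{(1)}(x,y)\,h_{(2)}(y,z),\qquad h(x,x)=\varepsilon(h),\qquad h(y,x)=(Sh)(x,y)\tag{3}$$
for all $K$-algebra maps $x,y,z:A\to T$.

Expanding $h(x_0,x_3)$ in two ways gives coassociativity. Putting $y=x$ or $y=z$ in the first formula gives the counit laws, and putting $z=x$ gives the antipode laws. So $H$ is a Hopf algebra.

**Lemma 4.** *For every ideal $I$ of $H$, we have $H\cap I(L\otimes_KL)=I$.*

*Proof.* By (2), the ring
$$B=(A\otimes_KA)/I(A\otimes_KA)\cong A\otimes_kH/I$$
contains $H/I$ and is free over $A$ through the first factor. Applying this to the ideal $S(I)$ and flipping, we see that $B$ is also free over $A$ through the second factor. So $u\otimes1$ and $1\otimes u$ act injectively on $B$ for each non-zero-divisor $u$ of $A$. Hence $B$ embeds in its localization at these elements, which is $(L\otimes_KL)/I(L\otimes_KL)$. $\square$

## 4. Proof of the Theorem

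**Starting from a Hopf ideal $I$.** Put $J=I(L\otimes_KL)$ and $M=M(I)$. By (3), the conditions
$$\varepsilon(I)=0,\qquad S(I)\subset I,\qquad \Delta I\subset I\otimes H+H\otimes I$$
make the relation defined by $J$ reflexive, symmetric and transitive. By Proposition 3, $M$ is a finite product of fields and $J_M=J$. Lemma 4 gives $I(M)=I$.

The ring $M$ is $D$-stable, because $J$ is $D$-stable and $\delta$ is $D$-linear. It is also simple: if $e$ is an idempotent and $eM$ is $D$-stable, then so is $eL$, whence $e\in\{0,1\}$. Thus $M$ is an intermediate $D$-pseudofield.

**Starting from an intermediate $D$-pseudofield $M$.** The natural map $A\otimes_KA\to AM\otimes_MAM$ restricts to
$$\pi:H\to H_M:=(AM\otimes_MAM)^D.$$
The left $AM$-module $AM\otimes_MAM$ is generated by $1\otimes A$, hence by $\pi(H)$. Also $M^D=k$, and $L$ is the total quotient ring of $AM$. So $(L/M,AM,H_M)$ is a PV extension, and $\pi$ is a Hopf algebra map by (3).

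Apply (2) to both extensions. The surjection $L\otimes_KA\to L\otimes_MAM$ becomes
$$\mathrm{id}\otimes\pi:L\otimes_kH\to L\otimes_kH_M,$$
so $\pi$ is surjective. Since $L\otimes_MAM\subset L\otimes_ML$, we also get
$$\ker\pi=I(M),\qquad J_M\cap(L\otimes_KA)=L\cdot I(M).$$
Thus $I(M)$ is a Hopf ideal and $H_M\cong H/I(M)$, which proves (b).

Every element of $L\otimes_KL$ lies in $L\otimes_KA$ after multiplication by a suitable unit $1\otimes u$. Hence
$$J_M=I(M)(L\otimes_KL).\tag{4}$$
By (1), $M(I(M))=M$. This proves (a).

**Automorphisms.** Let $\theta:A\to A\otimes_kH$ send $a$ to the element corresponding to $1\otimes a$ under (2). Writing $\theta a=\sum a_{(0)}\otimes a_{(1)}$, we have
$$y(a)=\sum x(a_{(0)})\,a_{(1)}(x,y).$$
Putting $y=x$ gives $(\mathrm{id}\otimes\varepsilon)\theta=\mathrm{id}$. Expanding $x_2(a)$ in two ways gives $(\theta\otimes\mathrm{id})\theta=(\mathrm{id}\otimes\Delta)\theta$.

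By extension of scalars, the following are equivalent data:

- a $D$-linear $K\otimes_kT$-algebra endomorphism of $A\otimes_kT$;
- a $D$-linear $K$-algebra map $A\to A\otimes_kT$;
- a $D$-linear $A$-algebra map $A\otimes_KA\cong A\otimes_kH\to A\otimes_kT$.

Constants go to constants, so maps of the last kind are exactly the $\mathrm{id}\otimes g$, with $g:H\to T$ a $k$-algebra map. The corresponding endomorphism $\sigma_g$ is the $T$-linear extension of $(\mathrm{id}\otimes g)\theta$. The two identities for $\theta$ give $\sigma_1=\mathrm{id}$ and $\sigma_g\sigma_{g'}=\sigma_{gg'}$. So every such endomorphism is invertible, and $g\mapsto\sigma_g$ is a group isomorphism, natural in $T$. This proves (c). $\blacksquare$

## 5. Two complements

The Theorem is now proved. We add the two statements that usually accompany it [A, Part 3, Proposition 5.2(iv) and Theorem 6.2(ii)].

**Proposition 5.** *We have $H=(L\otimes_KL)^D$ and $A=\{f\in L:1\otimes f\in L\cdot H\}$. In particular, $A$ and $H$ are determined by $L/K$.*

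*Proof.* Let $c\in(L\otimes_KL)^D$. The set
$$\mathfrak b=\{w\in L\otimes_KA:wc\in L\otimes_KA\}$$
is a $D$-stable ideal of $L\otimes_KA\cong L\otimes_kH$. Apply Lemma 2(i) to $\mathfrak b\cap(L\otimes_kW)$ for each finite-dimensional $W\subset H$. This gives $\mathfrak b=L\cdot I$ with $I=\mathfrak b\cap H$.

Since $\mathfrak b$ contains a unit $1\otimes u$ of $L\otimes_KL$, Lemma 4 gives $I=H$. So $c\in(L\otimes_KA)^D=H$.

If $1\otimes f\in L\cdot H=L\otimes_KA$, apply a $K$-linear retraction $L\to K$ to the first factor to get $f\in A$. The converse is clear. $\square$

For the last statement only, we use the standard theorem on quotients of affine group schemes ([T1]; [W, Chapters 14–16]). It says that the closed normal subgroup schemes of $\operatorname{Spec}H$ are exactly those defined by the ideals $H_1^+H$, where $H_1$ is a Hopf subalgebra and $H_1^+=H_1\cap\ker\varepsilon$. Moreover, $H$ is faithfully flat over $H_1$, and the quotient is $\operatorname{Spec}H_1$.

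**Proposition 6.** *An intermediate $D$-pseudofield $M$ is PV over $K$ if and only if $\operatorname{Spec}(H/I(M))$ is normal in $\operatorname{Spec}H$. The group scheme of $M/K$ is then the quotient.*

*Proof.* We begin with an observation. Suppose that $A_1\otimes_KA_1=A_1\cdot H_1$, for a $K$-subalgebra $A_1\subset A$ and a Hopf subalgebra $H_1\subset H$. The kernel of multiplication $A_1\otimes_KA_1\to A_1$ is generated by $\delta A_1$, and it equals $A_1\cdot H_1^+$. So every localization $M_1\subset L$ of $A_1$ satisfies
$$J_{M_1}=H_1^+(L\otimes_KL).\tag{5}$$

Suppose that $(M/K,A_1,H_1)$ is PV. By Proposition 5, $H_1\subset H$ and $A_1\subset A$. By (3), $H_1$ is a Hopf subalgebra. Now (5) and Lemma 4 give $I(M)=H_1^+H$. So the subgroup is normal, with quotient $\operatorname{Spec}H_1$.

Conversely, suppose that $I(M)=H_1^+H$. Put $A_1=\theta^{-1}(A\otimes_kH_1)$, a $D$-subalgebra containing $K$. Coassociativity gives $\theta A_1\subset A_1\otimes_kH_1$, so $A_1\otimes_KA_1\subset A_1\cdot H_1$.

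By flatness over $K$, the preimage of $A\otimes_KA\otimes_kH_1$ under $\mathrm{id}_A\otimes_K\theta$ is $A\otimes_KA_1$. This map restricts to $\Delta$ on $H$, since both correspond to $w\mapsto w(x_0,x_2)$. Hence $H_1\subset A\otimes_KA_1$. As the flip preserves $H_1$,
$$H_1\subset(A\otimes_KA_1)\cap(A_1\otimes_KA)=A_1\otimes_KA_1 .$$
Thus $A_1\otimes_KA_1=A_1\cdot H_1$.

Let $u$ be a non-zero-divisor of $A_1$. Then $1\otimes u$ is a non-zero-divisor of $L\otimes_KA_1\cong L\otimes_kH_1$, and hence of its flat extension $L\otimes_kH\cong L\otimes_KA$. So $u$ is a non-zero-divisor of $A$, and the total quotient ring $M_1$ of $A_1$ lies in $L$.

As a subring of $L$, the ring $A_1$ is reduced with finitely many minimal primes. Therefore $M_1$ is a finite product of fields. By (4) and (5), $J_{M_1}=J_M$, so $M_1=M$ by (1). Hence $M/K$ is PV. $\square$
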